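\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\proof{\par\noindent{\bf Proof:\ }}
\newcommand\qed{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Thomae's function on a Lie group: a proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a simple complex Lie algebra with $N$ roots. Reeder proved that the fixed-point subalgebra of an automorphism of order $m$ has dimension at least $N/m$, with equality exactly for the elliptic regular automorphisms. His proof examines Kac diagrams type by type. We give a short proof that uses no classification and treats inner and outer automorphisms together. It replaces $1/m$ by a real parameter and minimizes a continuous function on a compact set.
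\end{abstract}

\tableofcontents

\section{Introduction}

Thomae's function vanishes at the irrational numbers and takes the value $1/m$ at a fraction with reduced denominator $m$. Since $m$ is the order of that fraction in $\br/\bz$, the definition extends to any group $G$: put $\tau_G(g)=1/m$ if $g$ has finite order $m$, and $\tau_G(g)=0$ otherwise.

For example, let $G=\Aut(\mathfrak{sl}_2)$. Every element other than the identity fixes exactly a line in $\mathfrak{sl}_2$ and has $\tau_G\leq 1/2$. The numerator of this bound is the dimension of the line, and the denominator is the number of roots. Kostant \cite{kostant:betti} proved the corresponding bound for the regular elements of any simple adjoint group. Reeder \cite{reeder} extended it to all automorphisms of a simple Lie algebra and determined when it is attained.

Following \cite{reeder}, call an automorphism $\theta$ of $\fg$ {\bf ell-reg} if there is a $\theta$-stable Cartan subalgebra $\ft$ such that $\ft^\theta=0$ and the group $\la\theta\ra$ acts freely on the set of roots of $\ft$.\footnote{Asking only that $\la\theta|_\ft\ra$ act freely defines the same automorphisms. This is known from \cite{rlyg}, and a proof is included in the appendix.}

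\begin{thm}[Reeder]\label{main}
Let $\fg$ be a finite-dimensional simple complex Lie algebra, $\ft$ a Cartan subalgebra, and $G=\Aut(\fg)$. Every $\theta\in G$ satisfies
\begin{equation}\label{ineq}
\tau_G(\theta)\leq\frac{\dim\fg^\theta}{\dim(\fg/\ft)},
\end{equation}
and the two sides are equal if and only if $\theta$ is ell-reg.
\end{thm}

The proof in \cite{reeder} checks \eqref{ineq} on each twisted and untwisted affine Dynkin diagram, and then compares the cases of equality with the tables of ell-reg automorphisms in \cite{rlyg}. Our purpose is to prove Theorem \ref{main} without diagrams or tables. We deduce it from an inequality in which $\theta$ can vary continuously.

Let $\fg$ be semisimple, and write $N(\fg)=\dim\fg-\rank\fg$ for its number of roots. Call $\theta\in\Aut(\fg)$ {\bf unitary} if it is diagonalizable and its eigenvalues have absolute value one. For such a $\theta$, a $\theta$-stable subspace $V\subset\fg$, and real numbers $s$ and $r\geq0$, put
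\[
V_s=\{v\in V:\ \theta v=e^{2\pi i s}v\},\qquad
\Phi_r(V)=\sum_{s\in\br}(r-|s|)_+\dim V_s,
\]
where $t_+=\max(t,0)$. The sum has finitely many nonzero terms. Note that $V_{s+1}=V_s$, that $\fg_0=\fg^\theta$, and that $[\fg_s,\fg_{s'}]\subset\fg_{s+s'}$. Finally, put
\[
F_\fg(\theta,r)=\Phi_r(\fg)-r^2N(\fg).
\]

\begin{thm}\label{tent}
Let $\theta$ be a unitary automorphism of a semisimple complex Lie algebra $\fg$, and let $0<r\leq1$. Then $F_\fg(\theta,r)\geq0$. If $F_\fg(\theta,r)=0$, then $\fg_r$ contains a regular semisimple element of $\fg$.
\end{thm}

If $\theta$ has order $m$ and $r=1/m$, only the term $s=0$ contributes to $\Phi_r(\fg)$, so that
\begin{equation}\label{special}
F_\fg(\theta,1/m)=\frac1m\left(\dim\fg^\theta-\frac{N(\fg)}{m}\right).
\end{equation}
Thus $F_\fg\geq0$ contains \eqref{ineq} for elements of finite order.

To prove Theorem \ref{tent} we look at a point $(\theta,r)$ where $F_\fg$ is smallest. If $\fg_r$ consisted of nilpotent elements, $F_\fg$ would be strictly concave along a path through this point, which is impossible. So $\fg_r$ contains a nonzero semisimple element, and we pass to its centralizer and use induction. The details are in section \ref{proof}.

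We know of no earlier proof of Theorem \ref{main} that avoids the classification, but two uniform results are close to it. Serre showed that among inner automorphisms of order dividing $m$, the principal one has a fixed-point subalgebra of least dimension; see \cite{ekv} and \cite{npp}. This reduces the inner case of \eqref{ineq} to a count of roots by height, but does not identify all the minimizers. Panyushev \cite{panyushev} computed $\dim\fg^\theta$ when $\fg_{1/m}$ contains a regular semisimple element. Neither result is used in our proof.

Several of our steps have precedents. Lemma \ref{semisimple} adapts Panyushev's identity $\dim[\fg,x]=m\dim[\fg_0,x]$ for semisimple $x\in\fg_{1/m}$ \cite[Thm.~2.1]{panyushev}. The open orbit argument that begins Lemma \ref{nilpotent} is Vinberg's \cite{vinberg}. Deforming a grading along a direction attached to a nilpotent element, and passing to a centralizer when a semisimple element appears, is a familiar pattern in the reduction theory of formal connections \cite{bv} and in the theory of Moy--Prasad filtrations \cite{mp,debacker}. What appears to be new is the function $F_\fg$ and its concavity along this deformation.

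\section{Applications}

Applications of Theorem \ref{main} are described in \cite{reeder}. Here we note two further consequences of Theorem \ref{tent}. They play no part in the proof.

\subsection{Graded Lie algebras}

Let $\theta$ have order $m$, so that $\fg$ is graded by the spaces $\fg_{k/m}$ with $k\in\bz/m\bz$. Taking $r=d/m$ gives a family of inequalities, the first of which is Reeder's.

\begin{cor}
For every integer $d$ with $1\leq d\leq m$,
\[
\sum_{|k|<d}(d-|k|)\dim\fg_{k/m}\ \geq\ \frac{d^2}{m}\,N(\fg).
\]
\end{cor}

\subsection{Traces in the adjoint representation}

The Fourier transform of $s\mapsto(r-|s|)_+$ is $k\mapsto(\sin(\pi kr)/\pi k)^2$. By Poisson summation, the inequality in Theorem \ref{tent} takes the following form.

\begin{cor}
If $\theta$ is unitary and $0<r\leq1$, then
\[
\sum_{k\in\bz,\ k\neq0}\left(\frac{\sin\pi kr}{\pi kr}\right)^2\tr(\theta^k)\ \geq\ -\rank\fg.
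\]
\end{cor}

This may be compared with Serre's bound $\tr\theta\geq-\rank\fg$ for unitary inner automorphisms \cite{serre}. The coefficients above have sum $r^{-1}-1$, so applying Serre's bound to each term gives a weaker estimate when $r<1/2$.

\section{Proof of Theorem 1}\label{proof}

\subsection{Preliminaries}

Let $\fg$ be semisimple, let $G=\Aut(\fg)$, and let $G^\circ$ be the identity component of $G$. Besides the Jordan and root space decompositions, we use three textbook facts. For (a) see \cite[Ch.~XV]{hochschild} and \cite[Ch.~5]{ov}; for (b) and (c) see \cite[Ch.~2--3]{cm}.

\begin{itemize}
\item[(a)] $G$ has a Zariski dense compact subgroup $K$ which contains a conjugate of every compact subgroup of $G$.
\item[(b)] The centralizer $\fg^x$ of a semisimple element $x\in\fg$ is reductive and has the same rank as $\fg$.
\item[(c)] $G^\circ$ has finitely many orbits on the nilpotent elements of $\fg$.
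\end{itemize}

An automorphism is unitary exactly when it lies in a compact subgroup. So by (a), the unitary automorphisms are the conjugates of the elements of $K$.

\begin{lemma}\label{period}
Let $\theta$ be unitary, let $V\subset\fg$ be $\theta$-stable, and let $r>0$. If $\dim V_{s+r}=\dim V_s$ for all $s$, then $\Phi_r(V)=r^2\dim V$.
\end{lemma}

\proof
Put $p=\sum_{0\leq s<r}\dim V_s$. For $0\leq s<r$, the terms of $\Phi_r(V)$ indexed by $s$ and $s-r$ have coefficients $r-s$ and $s$. Hence $\Phi_r(V)=rp$. The function $s\mapsto\dim V_s$ has both $r$ and $1$ as periods, so its sum over $0\leq s<L$ is both $pL/r+O(1)$ and $L\dim V+O(1)$ as $L\to\infty$. Therefore $p=r\dim V$.
\qed

\subsection{Semisimple elements}

\begin{lemma}\label{semisimple}
Let $\theta$ be unitary, let $r>0$, and let $x\in\fg_r$ be semisimple. Write $\fg^x=\fz\oplus\fl$, where $\fz$ is the center and $\fl$ is the derived algebra. Then $\fz$ and $\fl$ are $\theta$-stable, and
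\[
F_\fg(\theta,r)=\Phi_r(\fz)+F_\fl(\theta|_\fl,r).
\]
\end{lemma}

\proof
Put $V=[x,\fg]$. Since $\theta x$ is a multiple of $x$, each summand of $\fg=V\oplus\fz\oplus\fl$ is $\theta$-stable. The map $\ad x$ is invertible on $V$, so it carries $V_s$ isomorphically onto $V_{s+r}$. By Lemma \ref{period}, $\Phi_r(V)=r^2\dim V$. By (b), $N(\fg)=\dim V+N(\fl)$. The formula follows because $\Phi_r$ is additive on direct sums.
\qed

\subsection{Nilpotent elements}

\begin{lemma}\label{nilpotent}
Let $\fg\neq0$, let $\theta$ be unitary, and let $r>0$. Suppose that every element of $\fg_r$ is nilpotent. Then there are unitary automorphisms $\theta_\ep$, for $\ep\in\br$, such that for all small $\ep>0$,
\[
F_\fg(\theta_\ep,r+\ep)+F_\fg(\theta_{-\ep},r-\ep)<2F_\fg(\theta,r).
\]
\end{lemma}

\proof
By (c), some $G^\circ$-orbit contains a nonempty Zariski open subset of the vector space $\fg_r$. Choose $e$ in this subset. Comparing tangent spaces at $e$ gives $\fg_r\subset[\fg,e]$. Since $\ad e$ maps each $\fg_s$ into $\fg_{s+r}$, it follows that
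\begin{equation}\label{onto}
[\fg_0,e]=\fg_r.
\end{equation}
In particular there is $h\in\fg_0$ with $[h,e]=e$. For $a\in\br$, let $\fg(a)$ be the sum of the generalized eigenspaces of $\ad h$ whose eigenvalues have real part $a$. Then $\fg=\bigoplus_a\fg(a)$ is a Lie algebra grading, each $\fg(a)$ is $\theta$-stable, and $e\in\fg(1)$. So we obtain a unitary automorphism $\theta_\ep$ by setting
\[
\theta_\ep=e^{2\pi i\ep a}\,\theta\quad\text{on }\fg(a).
\]

Put $d(s,a)=\dim(\fg_s\cap\fg(a))$. The Killing form is nondegenerate and invariant under every $\theta_\ep$, which gives the first relation below. The second follows from \eqref{onto}.
\begin{equation}\label{dims}
d(-s,-a)=d(s,a),\qquad d(r,a+1)\leq d(0,a).
\end{equation}

Now let $f(\ep)=F_\fg(\theta_\ep,r+\ep)$. By definition,
\[
f(\ep)=\sum_{s,a}d(s,a)\,\bigl(r+\ep-|s+\ep a|\bigr)_+\ -\ (r+\ep)^2N(\fg).
\]
Only finitely many $a$ occur, and the $s$ that occur form a discrete set. So for $\ep$ near $0$, the coefficient of each nonzero $d(s,a)$ is
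\[
\begin{array}{ll}
0&\text{if }|s|>r,\\
\text{an affine function of }\ep\quad&\text{if }0<|s|<r,\\
r+\ep-|\ep a|&\text{if }s=0,\\
\bigl(\ep(1\mp a)\bigr)_+&\text{if }s=\pm r.
\end{array}
\]
In the second difference $f(\ep)+f(-\ep)-2f(0)$ the affine terms cancel. By the first relation in \eqref{dims}, the terms with $s=r$ and $s=-r$ contribute equally. Since $t_++(-t)_+=|t|$, we find for small $\ep>0$ that
\[
f(\ep)+f(-\ep)-2f(0)=2\ep\sum_a|a|\,\bigl(d(r,a+1)-d(0,a)\bigr)-2\ep^2N(\fg).
\]
This is negative, by the second relation in \eqref{dims} and because $N(\fg)>0$.
\qed

\subsection{Proof of Theorem \ref{tent}}

We use induction on $\dim\fg$, the case $\fg=0$ being trivial. Let $\fg\neq0$. The value $F_\fg(\theta,r)$ depends only on $r$ and the eigenvalues of $\theta$, and it depends on them continuously. Since $K\times[0,1]$ is compact, $F_\fg$ attains a minimum $\mu$ on the set of all pairs $(\theta,r)$ with $\theta$ unitary and $0\leq r\leq1$. At the ends of the interval we have
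\[
F_\fg(\theta,0)=0,\qquad F_\fg(\theta,1)=\rank\fg>0,
\]
the latter by Lemma \ref{period}. In particular $\mu\leq0$.

Consider any pair $(\theta,r)$ with $r>0$ and $F_\fg(\theta,r)=\mu$. It suffices to show that for such a pair $\mu=0$ and $\fg_r$ contains a regular semisimple element. (If there is no such pair, then $\mu=0$ and $F_\fg>0$ whenever $r>0$.)

We have $0<r<1$, so Lemma \ref{nilpotent} and minimality show that some element of $\fg_r$ is not nilpotent. Its semisimple part $x$ is nonzero, and lies in $\fg_r$ by the uniqueness of the Jordan decomposition. Lemma \ref{semisimple} gives
\[
0\geq\mu=\Phi_r(\fz)+F_\fl(\theta|_\fl,r).
\]
The first term on the right is nonnegative by definition. The second is nonnegative by induction, since $\dim\fl<\dim\fg$. Hence both vanish and $\mu=0$.

By induction again, $\fl_r$ contains a regular semisimple element $y$ of $\fl$. The common centralizer of $x$ and $y$ in $\fg$ is the Cartan subalgebra $\fz\oplus\fl^y$. It contains $x$ and $y$, and none of its roots vanishes on both. Therefore $y+cx\in\fg_r$ is regular semisimple in $\fg$ for all but finitely many scalars $c$.
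\qed

\subsection{Deduction of Theorem \ref{main}}

Let $\fg$ be simple and write $N=N(\fg)=\dim(\fg/\ft)$.

Suppose first that $\theta$ has finite order $m$. Then \eqref{ineq} follows from \eqref{special} and Theorem \ref{tent}. To study equality, suppose that $\ft$ is a $\theta$-stable Cartan subalgebra on whose roots $\la\theta\ra$ acts freely. The root spaces in each orbit span a copy of the regular representation of $\la\theta\ra$, so
\begin{equation}\label{free}
\dim\fg^\theta=\dim\ft^\theta+N/m.
\end{equation}
Hence equality holds in \eqref{ineq} when $\theta$ is ell-reg.

Conversely, assume equality in \eqref{ineq}. By \eqref{special} and Theorem \ref{tent}, there is a regular semisimple $x$ with $\theta x=\zeta x$, where $\zeta=e^{2\pi i/m}$. The Cartan subalgebra $\ft=\fg^x$ is $\theta$-stable. If $\theta^k$ fixes a root $\alpha$ of $\ft$, then
\[
0\neq\alpha(x)=\alpha(\theta^kx)=\zeta^k\alpha(x),
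\]
so $m$ divides $k$. Thus $\la\theta\ra$ acts freely on the roots, and \eqref{free} gives $\ft^\theta=0$. So $\theta$ is ell-reg.

Finally, suppose that $\theta$ has infinite order. Then $\tau_G(\theta)=0$, and $\theta$ is not ell-reg, since an infinite group cannot act freely on the roots. It remains to see that $\fg^\theta\neq0$. For $\sigma\in K$ and small $r>0$, Theorem \ref{tent} reads $r\dim\fg^\sigma\geq r^2N$. So the polynomial $\det(\sigma-1)$ vanishes on $K$, and by (a) it vanishes on all of $G$. This completes the proof of Theorem \ref{main}.
\qed

\section{Appendix: The order of an ell-reg automorphism}

Here we justify the footnote in the introduction. The result is known \cite{rlyg}, and it is not used above. We need Kostant's theorem \cite{kostant:poly} that for a principal $\mathfrak{sl}_2$-triple $(e,h,f)$, each $G^\circ$-orbit of regular elements of $\fg$ meets $e+\fg^f$ in exactly one point.

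\begin{lemma}
Let $\theta\in G$ normalize a Cartan subalgebra $\ft$ with $\ft^\theta=0$. Suppose that $\theta|_\ft$ has order $d$ and that $\la\theta|_\ft\ra$ acts freely on the roots. Then $\theta^d=1$.
\end{lemma}

\proof
Let $T\subset G^\circ$ be the maximal torus with Lie algebra $\ft$. Then $\theta^d$ lies in the finite group $T^\theta$, so $\theta$ is unitary. Put $r=1/d$ and $\zeta=e^{2\pi ir}$. On the span of an orbit of root spaces, the eigenvalues of $\theta$ are the $d$-th roots of a scalar. So Lemma \ref{period} applies to the sum of all the root spaces, and $F_\fg(\theta,r)=\Phi_r(\ft)=r\dim\ft^\theta=0$. By Theorem \ref{tent} there is a regular semisimple $x\in\fg_r$. By Lemma \ref{semisimple} we have $\Phi_r(\fg^x)=0$, so $\theta$ fixes no nonzero vector in $\fg^x$.

Let $\vartheta\in G^\circ\theta$ preserve a pinning, let $(e,h,f)$ be the corresponding $\vartheta$-fixed principal triple, and put $\sigma=\vartheta\exp(\pi ir\ad h)$. Then $\sigma^d=\vartheta^d$, because $\ad h$ has even eigenvalues. This pinned automorphism is inner, since $\theta^d$ is, and so $\sigma^d=1$.

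The linear map $\zeta^{-1}\sigma$ preserves both $e+\fg^f$ and the orbit $G^\circ x$, so it fixes their common point. After conjugating $\sigma$ by an element of $G^\circ$, we may assume that $\sigma x=\zeta x$. Then $\sigma\theta^{-1}$ lies in the centralizer of $x$ in $G^\circ$, which is a torus $S$ with Lie algebra $\fg^x$. The endomorphism $t\mapsto t\theta t^{-1}\theta^{-1}$ of $S$ has injective differential, so it is surjective. Hence $\theta$ is conjugate to $\sigma$, and $\theta^d=1$.
\qed

\end{document}
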